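\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\im{\mathop{\rm Im}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Vol{\mathop{\rm Vol}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\vskip .25cm}

\begin{document}
\title{Moduli of generalized Calabi-Yau six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent Hitchin showed that generalized Calabi-Yau structures on a compact six-manifold are the critical points of a volume functional and that, when the $dd^J$-lemma holds, an open set in the even or odd cohomology is a local moduli space. We give a short self-contained proof. It rests on one determined elliptic equation, whose solutions are the structures themselves and whose linearization is invertible exactly when the $dd^J$-lemma holds. No slice theorem, deformation complex or power series is needed.
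\end{abstract}

\section{Introduction}

We give in this paper a simpler proof of the main result of Hitchin's paper \cite{H2}. That result has two parts. The first identifies generalized Calabi-Yau structures on a compact six-manifold with the critical points of a volume functional on the closed forms $\rho$ in a cohomology class. The second says that, near a structure satisfying the $dd^J$-lemma, these structures are classified up to diffeomorphisms and exact B-fields by the class $[\rho]$, and that every nearby class occurs. They are Theorems \ref{var} and \ref{moduli} below, and the work lies in the second.

Hitchin's argument, modelled on \cite{H1}, chooses a transversal to the orbit of the symmetry group in a Sobolev space and applies the implicit function theorem to the gradient projected onto it. This uses a closed range property of the operator $dJ$. To arrive at the moduli space one must also know that a critical point along the transversal is a true critical point, and that every nearby structure can be moved into the transversal. These two steps are left implicit in \cite{H2}. Goto \cite{Go} later developed a theory in all dimensions, based on a deformation complex which is elliptic in two degrees and whose cohomology in those degrees injects into de Rham cohomology. He constructs deformations by power series and proves the local Torelli theorem by a separate argument. Li \cite{Li} proved a Tian-Todorov theorem for the underlying generalized complex structures.

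Here there is no transversal. We use one second order equation for an unconstrained form $\rho$, depending on a cohomology class $h$ and a section $v$ of $T\oplus T^*$. Integration by parts shows that each solution, whatever $v$ may be, is a generalized Calabi-Yau structure in the class $h$. Conversely each structure is a solution for an obvious choice of $v$. So one application of the implicit function theorem produces \emph{all} the nearby structures. Putting $v=0$ gives one in each class, and scaling $v$ to zero joins any other to it by a path. The inverse of the linearized operator then gives a formula for the symmetries which generate this path. Beyond the Hodge theorem, the only analysis is the standard theory of a single elliptic operator.

Several ingredients are borrowed. The gauge term is DeTurck's trick \cite{DT}, and the equation is a stationary relative of the gauge-fixed Laplacian flow of $G_2$-structures studied by Bryant and Xu \cite{BX} and by Xu and Ye \cite{XY}. That a Bianchi identity can force a gauge term to vanish is familiar from Einstein metrics \cite{Bi}. The last step is Moser's argument \cite{Mo}, and a Torelli theorem of Moser type, together with the openness of its hypothesis, appears in \cite{Go}. The algebra in Section 2 is Hitchin's, shortened by Gualtieri's decomposition of forms \cite{Gu}, and the proof of Theorem \ref{var} is also Hitchin's. We include both so that no result of \cite{H2} is assumed. What we believe to be new is the equation with its free parameter $v$, and the description of the $dd^J$-lemma as the invertibility of its linearization.

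\section{Spinors in six dimensions}

\subsection{Pure spinors}

Let $V$ be an oriented real vector space of dimension six, and give $W=V\oplus V^*$ its natural inner product of signature $(6,6)$. Clifford multiplication on $\Lambda^*V^*$ is $(X+\xi)\cdot\alpha=\iota(X)\alpha+\xi\wedge\alpha$. Let $\sigma$ multiply $p$-forms by $(-1)^{p(p-1)/2}$ and put
$$\langle\alpha,\beta\rangle=(\sigma\alpha\wedge\beta)_6\in\Lambda^6V^*.$$
In this section we identify $\Lambda^6V^*$ with $\R$ by a positive volume form. The pairing is skew and non-degenerate, and $\langle w\cdot\alpha,\beta\rangle=\langle\alpha,w\cdot\beta\rangle$ for $w\in W$. An element $a\in\mathfrak{so}(W)$ acts on forms by the linear combination of commutators $[w\cdot,w'\cdot]$ which satisfies $[a\cdot,w\cdot]=(aw)\cdot$. This action is trace-free and is skew for the pairing. We write $S$ for either $\Lambda^{ev}V^*$ or $\Lambda^{od}V^*$.

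A complex form $\varphi$ is \emph{pure} if its annihilator $E\subset W\otimes\C$ is maximal isotropic. We use the following classical facts \cite{Ch}. Each maximal isotropic subspace annihilates a unique line of forms, and this line is even or odd. We have $\langle\varphi,\bar\varphi\rangle\ne0$ if and only if $E\cap\bar E=0$, and we then call $\varphi$ \emph{non-degenerate}. In that case $\varepsilon\mapsto\varepsilon\cdot\varphi$ is an isomorphism from $\Lambda^*\bar E$ to $\Lambda^*V^*\otimes\C$.

For non-degenerate $\varphi$ put $U^k=\Lambda^k\bar E\cdot\varphi$, so that $\bar E$ raises $k$ by one and $E$ lowers it by one. Let $I\in\mathfrak{so}(W)$ be $i$ on $E$ and $-i$ on $\bar E$. Then $I\cdot\varphi$ is annihilated by $E$, so is a multiple of $\varphi$, and each factor from $\bar E$ lowers the eigenvalue by $i$. Since the trace is zero, $I$ acts on $U^k$ as $(3-k)i$. It follows that $U^{6-k}$ is the conjugate of $U^k$, and is the only summand which pairs non-trivially with $U^k$.

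The decomposition $\mathfrak{so}(W)\otimes\C=\Lambda^2E\oplus\mathfrak{gl}(E)\oplus\Lambda^2\bar E$ shows that, for $\varphi\in S\otimes\C$,
\begin{equation}
(\mathfrak{so}(W)\otimes\C)\cdot\varphi=F:=U^0\oplus U^2,\qquad S\otimes\C=F\oplus\bar F.
\label{tangent}
\end{equation}
Moreover
\begin{equation}
a\cdot\varphi\equiv-\frac{i}{4}\tr(Ia)\,\varphi\quad{\rm modulo}\ U^2,
\label{character}
\end{equation}
since both sides vanish modulo $U^2$ on $\Lambda^2E$, $\mathfrak{sl}(E)$ and $\Lambda^2\bar E$, and they agree at $a=I$.

\subsection{Stable forms}

For $\rho\in S$ define $\mu(\rho)\in\mathfrak{so}(W)$ and $q(\rho)\in\R$ by
$$\tr(\mu(\rho)a)=2\langle a\cdot\rho,\rho\rangle\quad(a\in\mathfrak{so}(W)),\qquad q(\rho)=\frac{1}{12}\tr\mu(\rho)^2.$$
Up to positive factors these are the moment map and the quartic of \cite{H2}. The form $\rho$ is \emph{stable} if $q(\rho)<0$.

\begin{prp}\label{stable}
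A form $\rho\in S$ is stable if and only if $\rho=\varphi+\bar\varphi$ for a non-degenerate pure spinor $\varphi$. There is just one such $\varphi$ for which $\phi(\rho)=-i\langle\varphi,\bar\varphi\rangle$ is positive, and it depends smoothly on $\rho$. Write $2\varphi=\rho+i\hat\rho$ with $\hat\rho$ real. Then
\begin{itemize}
\item the derivative of $\phi$ at $\rho$ is $\dot\rho\mapsto\langle\hat\rho,\dot\rho\rangle$,
\item the derivative $J$ of the map $\rho\mapsto\hat\rho$ is $-i$ on $F$ and $i$ on $\bar F$.
\end{itemize}
\end{prp}
\proof Suppose $\rho=\varphi+\bar\varphi$ with $\langle\varphi,\bar\varphi\rangle=i\phi\ne0$, where $\phi$ is necessarily real. Since $F$ pairs trivially with itself, (\ref{character}) gives $\langle a\cdot\rho,\rho\rangle=2\langle a\cdot\varphi,\bar\varphi\rangle=\frac12\phi\tr(Ia)$. Thus
\begin{equation}
\mu(\rho)=\phi I,\qquad q(\rho)=-\phi^2<0,
\label{moment}
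\end{equation}
and so
\begin{equation}
\mu(\rho)^2=q(\rho)1_W,\qquad \mu(\rho)\cdot(\mu(\rho)\cdot\rho)=9q(\rho)\rho.
\label{poly}
\end{equation}
Such $\varphi$ exist in both parities: take $\exp i\omega$ for a symplectic form $\omega$, or $dz_1\wedge dz_2\wedge dz_3$. By (\ref{tangent}), the map sending $a\in\mathfrak{so}(W)\otimes\C$ to the real part of $2\exp(a)\cdot\varphi$ is a submersion to $S$ at $a=0$. So the polynomial identities (\ref{poly}) hold on an open set, and hence on all of $S$.

Now let $q(\rho)<0$. By the first identity $I=\mu(\rho)/\sqrt{-q(\rho)}$ is an orthogonal complex structure. Its $i$-eigenspace is therefore the annihilator of a non-degenerate pure spinor. The second identity puts $\rho$ in $U^0\oplus U^6$, so $\rho=\varphi+\bar\varphi$ with $0\ne\varphi\in U^0$, and $\phi>0$ by (\ref{moment}). For any decomposition with $\phi>0$, (\ref{moment}) and $I\cdot\rho=3i(\varphi-\bar\varphi)$ give
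$$\hat\rho=-\frac{\mu(\rho)\cdot\rho}{3\sqrt{-q(\rho)}},$$
which proves uniqueness and smoothness.

Finally, by (\ref{tangent}) any $\dot\rho\in S$ is $\dot\varphi+\dot{\bar\varphi}$, where $\dot\varphi\in F$ is the velocity of a curve $\exp(ta)\cdot\varphi$. Differentiating $\hat\rho=-i(\varphi-\bar\varphi)$ gives $J$, and since $\langle\varphi,\dot\varphi\rangle=0$,
$$i\langle\hat\rho,\dot\rho\rangle=\langle\varphi-\bar\varphi,\dot\varphi+\dot{\bar\varphi}\rangle=\langle\varphi,\dot{\bar\varphi}\rangle+\langle\dot\varphi,\bar\varphi\rangle=i\dot\phi.$$
\done

The next lemma is a pointwise form of the $dd^J$-lemma, and will give ellipticity.

\begin{lem}\label{symbol}
Let $\rho$ be stable and $0\ne\xi\in V^*$. If $\alpha\in S$ satisfies $\xi\wedge\alpha=\xi\wedge J\alpha=0$, then $\alpha=\xi\wedge(u\cdot\rho)$ for some $u\in W$.
\end{lem}
\proof The form $\psi=(\alpha+iJ\alpha)/2$ lies in $F$, so $\psi=c\varphi+\varepsilon\cdot\varphi$ with $c\in\C$ and $\varepsilon\in\Lambda^2\bar E$. Write $\xi=x+\bar x$ with $0\ne x\in E$. The $U^3$-component of $\xi\cdot\psi=0$ says that $\bar x\wedge\varepsilon=0$, so $\varepsilon=\bar x\wedge w$ for some $w\in\bar E$. Then $\psi-\xi\cdot w\cdot\varphi$ lies in $U^0=\C\varphi$ and is annihilated by $\xi$. As $\xi\cdot\varphi=\bar x\cdot\varphi\ne0$, it is zero. Adding the conjugate gives $\alpha=\xi\cdot(w+\bar w)\cdot(\varphi+\bar\varphi)$.
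\done

\section{The variational problem}

\subsection{Critical points}

Let $M$ be a compact oriented six-manifold. A \emph{generalized Calabi-Yau structure} is a closed complex form $\varphi$ which is pure and non-degenerate at each point. Replacing $\varphi$ by $\bar\varphi$ if necessary, we take the $6$-form $-i\langle\varphi,\bar\varphi\rangle$ to be positive. By Proposition \ref{stable} such a structure is the same as an everywhere stable form $\rho=\varphi+\bar\varphi$ with
$$d\rho=0,\qquad d\hat\rho=0,$$
and we refer to $\rho$ itself as the structure. For any stable $\rho$, $\phi(\rho)$ is a $6$-form, and the volume functional is $\Vol(\rho)=\int_M\phi(\rho)$.

\begin{thm}\label{var}
Let $\rho$ be a closed stable form, even or odd. Then $\rho$ is critical for $\Vol$ within its cohomology class if and only if $\rho+i\hat\rho$ is a generalized Calabi-Yau structure.
\end{thm}
\proof On $p$-forms $\sigma d=(-1)^pd\sigma$, so Stokes' theorem gives $\int\langle\alpha,d\tau\rangle=-\int\langle d\alpha,\tau\rangle$. The derivative of $\Vol$ in the direction $d\tau$ is therefore $\int\langle\hat\rho,d\tau\rangle=-\int\langle d\hat\rho,\tau\rangle$. This vanishes for all $\tau$ exactly when $d\hat\rho=0$.
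\done

\subsection{Symmetries}

Fix any Riemannian metric on $M$. We write $(\ ,\ )$ for the $L^2$ inner product and a star for the formal adjoint. Let $g(\rho)$ be the pointwise gradient of $\phi$ and $A_\rho$ its pointwise Hessian, a symmetric endomorphism. By Proposition \ref{stable},
$$(g(\rho),\beta)=\int_M\langle\hat\rho,\beta\rangle,\qquad (A_\rho\alpha,\beta)=\int_M\langle J\alpha,\beta\rangle.$$
Taking $\beta$ exact, we see that $d\hat\rho=0$ is equivalent to $d^*g(\rho)=0$, and $dJ\alpha=0$ to $d^*A_\rho\alpha=0$.

Let ${\mathcal G}$ be the group generated by the diffeomorphisms isotopic to the identity and the exact B-fields $\rho\mapsto e^{d\xi}\wedge\rho$. Both kinds of transformation preserve purity, closedness and the integral of the pairing. So ${\mathcal G}$ preserves $\Vol$ and the set of generalized Calabi-Yau structures, and it fixes their cohomology classes. For a section $u=X+\xi$ of $T\oplus T^*$ put
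$$D_\rho u=d(u\cdot\rho).$$
When $\rho$ is closed this is ${\mathcal L}_X\rho+d\xi\wedge\rho$, the infinitesimal action of ${\mathcal G}$. The invariance of $\Vol$ thus gives
\begin{equation}
(g(\rho),D_\rho u)=0\qquad\mbox{for every closed stable $\rho$.}
\label{noether}
\end{equation}
If $\rho$ is a generalized Calabi-Yau structure, differentiate this in the direction $d\tau$. The term $(g(\rho),d(u\cdot d\tau))$ vanishes, leaving $(A_\rho d\tau,D_\rho u)=0$. In other words
\begin{equation}
D_\rho^*A_\rho d=0,\qquad d^*A_\rho D_\rho=0.
\label{linnoether}
\end{equation}
So each form in the image of $D_\rho$ is exact and is annihilated by $dJ$. Hitchin's hypothesis is the converse.

\begin{definition}
A generalized Calabi-Yau structure $\rho$ satisfies the \emph{$dd^J$-lemma} if each smooth exact form $\alpha$ of the parity of $\rho$ with $dJ\alpha=0$ is equal to $D_\rho u$ for some smooth $u$.
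\end{definition}

\section{The moduli space}

\subsection{The equation}

Identify $H^{ev/od}(M,\R)$ with the harmonic forms, and let $\Pi$ be the orthogonal projection onto them. Fix a generalized Calabi-Yau structure $\rho_0$ and write $D_0=D_{\rho_0}$. For a stable form $\rho$, not assumed closed, a harmonic form $h$ and a section $v$ of $T\oplus T^*$, define
\begin{equation}
\Phi(\rho,h,v)=d^*d\rho+(\Pi\rho-h)+dd^*g(\rho)+D_\rho\big(D_0^*(\rho-\rho_0)-v\big).
\label{equation}
\end{equation}

\begin{prp}\label{solutions}
If $\rho$ and $v$ are smooth and $\Phi(\rho,h,v)=0$, then $\rho$ is a generalized Calabi-Yau structure with $[\rho]=h$. Conversely every generalized Calabi-Yau structure $\rho$ is a solution, with $h=[\rho]$ and $v=D_0^*(\rho-\rho_0)$.
\end{prp}
\proof The first term of (\ref{equation}) is coexact, the second is harmonic and the last two are exact. Hence $d\rho=0$, $\Pi\rho=h$ and $dd^*g(\rho)+D_\rho w=0$, where $w=D_0^*(\rho-\rho_0)-v$. Take the inner product of the last equation with $g(\rho)$. By (\ref{noether}) we get $\Vert d^*g(\rho)\Vert^2=0$, so $d\hat\rho=0$. For the converse, all four terms vanish.
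\done

\subsection{The linearization}

Fix $0<\theta<1$. We use two standard facts about second order operators from a vector bundle over $M$ to itself (see the Appendix of \cite{Be} and Chapter 6 of \cite{Mor}). Elliptic means that the principal symbol is invertible.
\begin{itemize}
\item[(E1)] A linear elliptic operator with smooth coefficients, to which we may add $\Pi$, is Fredholm from $C^{k+2,\theta}$ to $C^{k,\theta}$ for each $k\ge0$. Its kernel and that of its formal adjoint consist of smooth sections, and its image is the orthogonal complement of the latter. In particular invertibility does not depend on $k$.
\item[(E2)] A $C^{2,\theta}$ solution of a smooth nonlinear equation is smooth if the linearization at that solution is elliptic.
\end{itemize}
For a stable form $\rho$ put
$$L_\rho=d^*d+\Pi+dd^*A_\rho+D_\rho D_\rho^*.$$
The derivative $\partial_\rho\Phi$ at the point $(\rho_0,[\rho_0],0)$ is $L_{\rho_0}$.

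\begin{prp}\label{linear}
Let $\rho$ be a generalized Calabi-Yau structure. Then $L_\rho$ is elliptic, and it is invertible if and only if $\rho$ satisfies the $dd^J$-lemma. In that case each smooth exact $\alpha$ with $dJ\alpha=0$ is given by
\begin{equation}
\alpha=D_\rho(D_\rho^*L_\rho^{-1}\alpha).
\label{primitive}
\end{equation}
\end{prp}
\proof We drop the subscript $\rho$, and all forms are smooth.

\vskip .15cm
\noindent 1. Suppose $L\gamma=\alpha$, where $\alpha$ is exact and $d^*A\alpha=0$. The coexact and harmonic parts of this equation show that $\gamma$ is exact. The form $\beta=\alpha-DD^*\gamma=dd^*A\gamma$ satisfies $d^*A\beta=0$ by (\ref{linnoether}), so
$$\Vert d^*A\gamma\Vert^2=(\beta,A\gamma)=(A\beta,\gamma)=0.$$
Thus $d^*A\gamma=0$ and $\alpha=DD^*\gamma$. If $L$ is invertible, this proves (\ref{primitive}) and the $dd^J$-lemma. If instead we assume the $dd^J$-lemma and take $\alpha=0$, it shows that $D^*\gamma=0$ and $\gamma\in\im D$. So $L$ is then injective.

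\vskip .15cm
\noindent 2. Assume the $dd^J$-lemma, and suppose that
$$L^*\gamma=d^*d\gamma+\Pi\gamma+Add^*\gamma+DD^*\gamma=0.$$
Apply $D^*$. It annihilates coclosed forms, and $D^*Ad=0$, so $D^*DD^*\gamma=0$ and hence $D^*\gamma=0$. Next apply $d^*$ to get $d^*A(dd^*\gamma)=0$. The $dd^J$-lemma gives $dd^*\gamma=Du$, so $\Vert d^*\gamma\Vert^2=(Du,\gamma)=0$. What remains is $d^*d\gamma+\Pi\gamma=0$. So $\gamma$ is closed and coclosed with $\Pi\gamma=0$, and $\gamma=0$.

\vskip .15cm
\noindent 3. Ellipticity is the same calculation at a point, and needs no hypothesis. For a covector $\xi\ne0$ put $e\gamma=\xi\wedge\gamma$ and $\delta u=\xi\wedge(u\cdot\rho)$. Up to sign the symbol of $L^*$ is $e^*e+Aee^*+\delta\delta^*$. We have $\delta^*e^*=0$, and the symbol of (\ref{linnoether}) is $\delta^*Ae=0$. If $\gamma$ is in the kernel, applying $\delta^*$ gives $\delta^*\gamma=0$, and then applying $e^*$ gives $e^*A(ee^*\gamma)=0$. This says $\xi\wedge J(ee^*\gamma)=0$, so $ee^*\gamma\in\im\delta$ by Lemma \ref{symbol}. As before $e^*\gamma=0$, and then $e\gamma=0$. Hence $|\xi|^2\gamma=(ee^*+e^*e)\gamma=0$.

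\vskip .15cm
So $L$ is elliptic, and under the $dd^J$-lemma both $L$ and $L^*$ are injective. By (E1), $L$ is then invertible.
\done

\subsection{Local moduli}

The \emph{moduli space} is the quotient by ${\mathcal G}$ of the space of generalized Calabi-Yau structures, which we give the $C^\infty$ topology.

\begin{thm}\label{moduli}
Let $\rho_0$ be a generalized Calabi-Yau structure, even or odd, on a compact six-manifold $M$, and suppose that it satisfies the $dd^J$-lemma. Then there are a $C^{2,\theta}$-open neighbourhood ${\mathcal N}$ of $\rho_0$ in the space of such structures, an open set ${\mathcal U}\subset H^{ev/od}(M,\R)$, and a smooth family $r:{\mathcal U}\rightarrow{\mathcal N}$ through $\rho_0$, such that
\begin{itemize}
\item $[r(h)]=h$ for each $h\in{\mathcal U}$,
\item each $\rho\in{\mathcal N}$ has $[\rho]\in{\mathcal U}$ and is equivalent under ${\mathcal G}$ to $r([\rho])$.
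\end{itemize}
Thus $\rho\mapsto[\rho]$ is a homeomorphism from a neighbourhood of $\rho_0$ in the moduli space onto ${\mathcal U}$.
\end{thm}
\proof Near its zero $(\rho_0,[\rho_0],0)$, $\Phi$ is a smooth map
$$C^{2,\theta}\times H^{ev/od}(M,\R)\times C^{1,\theta}\rightarrow C^{0,\theta},$$
and $\partial_\rho\Phi=L_{\rho_0}$ is invertible at that point by Proposition \ref{linear}. The implicit function theorem gives open balls ${\mathcal B}_1,{\mathcal B}_2,{\mathcal B}_3$ about $\rho_0,[\rho_0],0$ and a smooth map $R:{\mathcal B}_2\times{\mathcal B}_3\rightarrow{\mathcal B}_1$, such that $R(h,v)$ is the only solution of $\Phi(\rho,h,v)=0$ in ${\mathcal B}_1$. Ellipticity and invertibility are open conditions, so we may take the balls small enough that $\partial_\rho\Phi$ and $L_\rho$ have both properties throughout.

Let $v\in{\mathcal B}_3$ be smooth. Then $R(h,v)$ is smooth by (E2), where we regard $\Pi\rho$ as a given smooth term. By Proposition \ref{solutions} it is a generalized Calabi-Yau structure in the class $h$. By (E1) the implicit function theorem also applies at these solutions in each $C^{k+2,\theta}$, so by uniqueness $R(h,tv)$ is a smooth family of smooth forms in the parameters $h$ and $t\in[0,1]$. Put $r(h)=R(h,0)$.

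\vskip .25cm
Let ${\mathcal N}'$ be the open set of structures $\rho\in{\mathcal B}_1$ for which $h=[\rho]$ lies in ${\mathcal B}_2$ and $v=D_0^*(\rho-\rho_0)$ lies in ${\mathcal B}_3$. For such a $\rho$, the converse in Proposition \ref{solutions} shows that $\rho=R(h,v)$. So $\rho(t)=R(h,tv)$ is a smooth path of structures in the class $h$, running from $r(h)$ to $\rho$. Its velocity $\dot\rho$ is exact, and differentiating $d\hat\rho=0$ gives $dJ\dot\rho=0$. Since $L_{\rho(t)}$ is invertible, (\ref{primitive}) gives
$$\dot\rho={\mathcal L}_{X_t}\rho(t)+d\xi_t\wedge\rho(t),\qquad X_t+\xi_t=D_{\rho(t)}^*L_{\rho(t)}^{-1}\dot\rho.$$
Here $X_t$ and $\xi_t$ are smooth on $[0,1]\times M$, because $L_{\rho(t)}$ is a smooth path of isomorphisms $C^{k+2,\theta}\rightarrow C^{k,\theta}$ for every $k$. Let $f_t$ be the flow of $-X_t$ and put $\eta_t=\int_0^tf_s^*\xi_s\,ds$. Then
$$\frac{d}{dt}\big(e^{-d\eta_t}\wedge f_t^*\rho(t)\big)=e^{-d\eta_t}\wedge f_t^*\big(\dot\rho-{\mathcal L}_{X_t}\rho(t)-d\xi_t\wedge\rho(t)\big)=0,$$
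and so $r(h)=e^{-d\eta_1}\wedge f_1^*\rho$ is equivalent to $\rho$.

\vskip .25cm
Now take ${\mathcal U}=\{h\in{\mathcal B}_2:r(h)\in{\mathcal N}'\}$ and ${\mathcal N}=\{\rho\in{\mathcal N}':[\rho]\in{\mathcal U}\}$. These sets are open and have the two stated properties. The image of ${\mathcal N}$ in the moduli space is open, since we are dividing by a group of homeomorphisms. On this image $\rho\mapsto[\rho]$ is continuous, and $r$ induces a continuous inverse.
\done

\noindent{\bf Remark:} Since $L_\rho$ is invertible for $\rho\in{\mathcal N}$, the $dd^J$-lemma holds throughout ${\mathcal N}$. So Theorem \ref{moduli} gives a chart at every point of an open subset of the moduli space, and the transition maps are restrictions of the identity of $H^{ev/od}(M,\R)$.

\section{Twisting with a three-form}

Hitchin extends Theorem \ref{var} to the differential $d_H=d+H\wedge$, where $H$ is a closed $3$-form. The argument above extends both theorems, with $d_H$ in place of $d$ everywhere.

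Indeed $d_H^2=0$ and $d_H$ has the same symbol as $d$, so the Hodge theorem holds for it. As $\langle H\wedge\alpha,\beta\rangle=-\langle\alpha,H\wedge\beta\rangle$, the integration by parts in Theorem \ref{var} is unchanged. For $u=X+\xi$ we have
$$d_H(u\cdot\alpha)+u\cdot d_H\alpha={\mathcal L}_X\alpha+(d\xi+\iota(X)H)\wedge\alpha,$$
and $\Vol$ is invariant under every B-field, closed or not, so (\ref{noether}) still holds. The group ${\mathcal G}$ is now generated by the flows of these operators, with $u$ depending on time. They commute with $d_H$ and act trivially on its cohomology. In the proof of Theorem \ref{moduli} the only change is that $d\eta_t$ becomes $\int_0^tf_s^*(d\xi_s+\iota(X_s)H)\,ds$. Under the twisted $dd^J$-lemma, the local moduli space is therefore an open set in the even or odd $d_H$-cohomology.

\end{document}
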